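\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cu}{{\mathcal U}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
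\DeclareMathOperator{\ch}{ch}

\title{Uniqueness of the Poincar\'e Bundle\\ among Semistable Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_\xi$ be the moduli space of stable bundles of rank $n\ge2$ and
determinant $\xi$, of degree prime to $n$, on a smooth complex projective
curve $C$ of genus $g\ge2$. We prove that a sheaf on $C\times M_\xi$ which has
the Chern classes of the Poincar\'e bundle $\cu_\xi$, and is semistable for
some polarisation, is a twist of $\cu_\xi$ by a line bundle on $C$. The
Jacobian $J(C)$, known to be a component of the moduli space of such sheaves,
is therefore the whole space. When the determinant is allowed to vary, the
Poincar\'e bundle is stable for every polarisation and its whole moduli space
is $J(C)\times J(C)$.
\end{abstract}

\section*{Introduction}

A moduli space of sheaves on a variety of large dimension may have many
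components. Deformation theory can identify the component through a given
bundle, but gives no information on the others. Here we show that for the
Poincar\'e bundle of a curve there are no others.

Fix a smooth complex projective curve $C$ of genus $g\ge2$, with Jacobian $J$,
and coprime integers $n\ge2$ and $d$. Write $M$ for the moduli space of stable
bundles of rank $n$ and degree $d$ on $C$, and $M_\xi\subset M$ for the locus
where the determinant is $\xi$. Let $\cu$ be a Poincar\'e bundle on $C\times
M$, and let $\cu_\xi$ and $\cu_z$ be its restrictions to $C\times M_\xi$ and
$\{z\}\times M_\xi$. Unless otherwise stated, (semi)stable means torsion-free
and slope (semi)stable, and Chern classes lie in rational cohomology. Given a
polarisation, we write $M(\cu_\xi)$ for the moduli scheme of Gieseker
semistable sheaves with the rank, $c_1$, $c_2$ and Hilbert polynomial of
$\cu_\xi$, and we define $M(\cu)$ and $M(\cu_z)$ in the same way.

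Balaji, Brambila-Paz and Newstead \cite{BBN} proved that $\cu_\xi$ is stable
for all polarisations, and that its twists by line bundles of degree $0$ on
$C$ form a connected component of $M(\cu_\xi)$ isomorphic to $J$. They also
proved that $\cu$ is stable for positive combinations of a point of $C$ and
the theta divisor of $M$. Stability has since been extended to projective
Poincar\'e bundles \cite{BiBN} and to principal bundles \cite{BGH}. Lange and
Newstead \cite{LN}, completing work of Narasimhan and Ramanan \cite{NR1},
showed that the $\cu_z$ are stable and pairwise non-isomorphic, and form a
component of $M(\cu_z)$ isomorphic to $C$. Lee and Moon \cite{LM} showed that
$\cu_\xi$ embeds the derived category of $C$ in that of $M_\xi$. These results
leave open whether other semistable sheaves have the same Chern classes.

We prove the following converse to the stability theorem of \cite{BBN}, with
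no further restriction on $C$, $n$, $d$ or the polarisation.

\medskip\noindent
{\bf Theorem 4.2.} Let $\cf$ be a sheaf on $C\times M_\xi$ with the rank, $c_1$
and $c_2$ of $\cu_\xi$, semistable for some polarisation. Then
$\cf^{**}\cong\cu_\xi\otimes L$ for some $L\in J$. Consequently
$M(\cu_\xi)\cong J$ as a scheme, for every polarisation.

\medskip\noindent
{\bf Theorems 5.2 and 5.5.} For every polarisation of $C\times M$, the bundle
$\cu$ is stable, and every semistable sheaf with its rank, $c_1$ and $c_2$ has
double dual isomorphic to a twist of $\cu$ by a line bundle. Moreover
$M(\cu)\cong J\times J$ as a scheme.

\medskip
The proofs pass through the corresponding statement on $M_\xi$.

\medskip\noindent
{\bf Theorem 3.1.} A semistable sheaf on $M_\xi$ with the rank, $c_1$ and $c_2$
of the bundles $\cu_z$ has one of these bundles as its double dual.

\medskip
In \S1 we show that there are no walls for the Chern classes of $\cu_\xi$. The
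method is that used for ruled surfaces (cf.\ \cite{Y}); the additional point is
that the odd K\"unneth component of $c_2$ excludes the remaining numerical
walls. In \S2 we prove a restriction theorem for products of projective spaces
of Hecke modifications, by a descent argument modelled on \cite{MR}. Hecke
modifications come from \cite{NR1,NR2}, and the triviality of $\cu_z$ along
modifications away from $z$ is the main tool of \cite{BGH}. In \S3 we find the
point $z$ as a pole of a partial connection. The main theorem is proved in \S4,
and \S5 treats the case of varying determinant.

\section{Change of polarisation}

We first collect the known results that we use. Pull-backs by projections are
omitted from the notation. An open set is {\it big} if its complement has
codimension at least $2$. For a sheaf $G$ of rank $r>0$ on a smooth projective
variety $Y$, put
$$\nu(G)=\frac{c_1(G)}{r},\qquad \kappa(G)=\frac{c_1(G)^2}{2r}-\ch_2(G).$$
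The class $\kappa(G)$ is unchanged by twisting with a line bundle. If $G$ is
torsion-free, $\kappa(G)-\kappa(G^{**})$ is the class of the effective cycle of
codimension $2$ defined by $G^{**}/G$.

Let $0=G^0\subset\dots\subset G^s=G$ be a filtration with quotients $G_i$ of
rank $r_i>0$, and put $\eta_i=\nu(G_i)-\nu(G)$. Then $\sum r_i\eta_i=0$ and
\begin{equation}\label{filt}
\kappa(G)=\sum\kappa(G_i)-\frac12\sum r_i\eta_i^2 .
\end{equation}
For real numbers $x_i,y_i$ with $\sum r_iy_i=0$, summation by parts gives
\begin{equation}\label{abel}
\sum r_ix_iy_i=\sum_{k<s}(x_k-x_{k+1})Y_k,\qquad Y_k=\sum_{i\le k}r_iy_i .
\end{equation}

We need Bogomolov's inequality and its equality case in the following forms.
\begin{itemize}
\item[(B)] \cite[Theorem 3.2]{La} Let $D$ be nef and let $\Sigma$ be a product
of $\dim Y-2$ nef classes, with $D\Sigma$ numerically non-zero. If $G$ is
semistable for the slope $\nu(G)D\Sigma$, then $\kappa(G)\Sigma\ge0$.
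\item[(N)] Let $Y$ be simply connected, $h$ ample, and $G$ reflexive and
$h$-semistable with $\kappa(G)h^{\dim Y-2}\le0$. Then $G\cong L^{\oplus r}$ for
a line bundle $L$.
\end{itemize}
For (N), note that by (B) and \cite[Theorem IV.4.1]{N} the sheaf $G$ is an
iterated extension of projectively flat bundles with the same $\nu$. Since $Y$
is simply connected, these are sums of copies of one line bundle, and the
extensions split. We also use, from \cite{HL}, the existence of relative
Harder--Narasimhan filtrations, the preservation of semistability by tensor
products and finite pull-backs, and the preservation of torsion-freeness and
reflexivity by restriction to general fibres and general hypersurfaces.

The variety $M_\xi$ is smooth, projective and simply connected, of dimension
$N=(n^2-1)(g-1)$. We have $\Pic M_\xi=H^2(M_\xi,\ZZ)=\ZZ\theta$ with $\theta$
ample, and $c_1(T_{M_\xi})=2\theta$ \cite{R}. Put $X=C\times M_\xi$, let
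$p:X\to M_\xi$ be the projection, and let $\omega$ be the class of a point of
$C$. For a sheaf $G$ of rank $r$ on $X$ write
$$c_1(G)=d(G)\,\omega+\ell(G)\,\theta.$$
We use $\ell(G)$ in the same way for sheaves on $M_\xi$, and put
$\ell=\ell(\cu_\xi)$. The slope of $G$ for the polarisation $a\omega+b\theta$
is proportional to $(d(G)+t\ell(G))/r$, where $t=Na/b$. We use this expression
to define {\it $t$-(semi)stability} for all real $t>0$.

Define $Q(G)$ and $\psi(G)$ as follows: the K\"unneth component of $r\kappa(G)$
in $H^2(C)\otimes H^2(M_\xi)$ is $Q(G)\,\omega\theta$, and the component of
$\ch_2(G)$ in $H^1(C)\otimes H^3(M_\xi)$ is $\psi(G)$. Thus $\psi$ is additive.
Since $r\kappa=rc_2-\frac{r-1}2c_1^2$, the number $Q(G)$ is an integer
congruent to $d(G)\ell(G)$ modulo $r$. Applying Grothendieck--Riemann--Roch to
$T_{M_\xi}=R^1p_*\ad\cu_\xi$ gives $2\theta=2n\,p_*\kappa(\cu_\xi)$. Hence
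$$Q(\cu_\xi)=1,\qquad \gcd(\ell,n)=1 .$$
By \cite[Theorem 3]{NR1} (see also \cite[\S9]{AB}), $\psi(\cu_\xi)$ defines an
isomorphism
\begin{equation}\label{psi}
H_1(C,\QQ)\cong H^3(M_\xi,\QQ).
\end{equation}

\begin{lemma}\label{fibre}
Let $G$ be a torsion-free sheaf on $X$ such that $G_m=G|_{C\times\{m\}}$ is
semistable for general $m$. Then $Q(G)\ge0$, and $Q(G)=0$ implies $\psi(G)=0$.
\end{lemma}

\begin{proof}
The sheaf $G$ is flat over a big open set $M'\subset M_\xi$. By Faltings
\cite{F}, a sheaf $E$ of positive rank on $C$ is a semistable bundle if and only
if $H^*(V\otimes E)=0$ for some non-zero bundle $V$. Choose such a $V$ for one
$G_m$. Over $M'$, the complex $Rp_*(V\otimes G)$ is a map between bundles of
equal rank. Its determinant is a non-zero section of a line bundle, whose class
is $(\rk V/\rk G)\,Q(G)\,\theta$ by Grothendieck--Riemann--Roch. So $Q(G)\ge0$.

Suppose $Q(G)=0$. The section then has no zeros, so $H^*(V\otimes G_m)=0$ for
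all $m\in M'$. Thus the $G_m$ are all semistable, and their determinant is
constant. They define a map from $M'$ to the complement of the theta divisor
of $V$ in a moduli space of semistable bundles with fixed determinant. This
complement is affine \cite{DN} and $H^0(M',\co)=\CC$, so all the $G_m$ have the
same Jordan--H\"older factors.

By semicontinuity, one of these factors $S$ has $\Hom(S,G_m)\ne0$ for all
$m\in M'$. The sheaf $A=p_*\sHom(S,G)$ on $M'$ is the kernel of a map of
bundles whose kernel at $m$ is $\Hom(S,G_m)$. So, over a smaller big open set,
$A$ is a non-zero bundle whose fibre at $m$ injects into $\Hom(S,G_m)$. As $S$
is stable of the same slope as $G_m$, the map $S\boxtimes A\to G$ is injective
on each fibre there. Its cokernel is again a family of semistable bundles with
constant Jordan--H\"older factors. Repeating this, we find a big open set $M''$
over which $G$ is an iterated extension of bundles of the form $S\boxtimes A$.
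Hence $\psi(G)$ vanishes in $H^1(C)\otimes H^3(M'')$. Finally $H^3(M_\xi)\to
H^3(M'')$ is injective, because $M''$ is big.
\end{proof}

For a filtration of a sheaf on $X$, write $\eta_i=x_i\omega+y_i\theta$. Then
\eqref{filt} gives
\begin{equation}\label{Q}
\frac{Q(G)}r=\sum\frac{Q(G_i)}{r_i}-\sum r_ix_iy_i .
\end{equation}

\begin{lemma}\label{tss}
If $G$ is $t$-semistable for some $t>0$, then $Q(G)\ge0$, and $Q(G)=0$ implies
$\psi(G)=0$.
\end{lemma}

\begin{proof}
Take the filtration of $G$ by saturated subsheaves which induces the
Harder--Narasimhan filtration of the general $G_m$. If it is trivial, apply
Lemma \ref{fibre}. Otherwise $x_1>\dots>x_s$, so $\sum_{i\le k}r_ix_i>0$ for
$k<s$, and $t$-semistability forces $Y_k<0$. Each $Q(G_i)$ is non-negative by
Lemma \ref{fibre}. So \eqref{abel} and \eqref{Q} give $Q(G)>0$.
\end{proof}

\begin{proposition}\label{nowall}
Let $\cf$ be a sheaf of rank $n$ on $X$ with $Q(\cf)=1$ and $\psi(\cf)\ne0$. If
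$\cf$ is $t$-semistable for one $t>0$, then it is $t$-stable for all $t>0$, and
$\cf_y=\cf|_{\{y\}\times M_\xi}$ is stable for general $y\in C$.
\end{proposition}

\begin{proof}
Suppose $\cf$ is $t$-semistable but not $t$-stable. Then it is an extension of
two $t$-semistable sheaves $G_1,G_2$ of the same slope. Here $x_i=-ty_i$, so
\eqref{Q} gives
$$\frac1n\ge\frac{Q(G_1)}{r_1}+\frac{Q(G_2)}{r_2}.$$
The $Q(G_i)$ are non-negative integers and $r_i<n$, so both vanish. Lemma
\ref{tss} now gives $\psi(\cf)=\psi(G_1)+\psi(G_2)=0$, a contradiction.

Thus $t$-stability and $t$-semistability of $\cf$ are equivalent. The second is
a closed condition on $t$. The first is open: the integers $d(S)$ and $\ell(S)$
are bounded above for $S\subset\cf$, so on a compact interval of values of
$t>0$ only finitely many triples $(\rk S,d(S),\ell(S))$ can violate stability.
Hence $\cf$ is $t$-stable for all $t>0$.

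Letting $t\to\infty$, we get $\ell(S)/\rk S\le\ell(\cf)/n$ for all non-zero
$S\subset\cf$. By the Harder--Narasimhan filtration relative to $C$, the
general $\cf_y$ is semistable. It is stable because $Q(\cf)=1$ makes
$\ell(\cf)$ prime to $n$.
\end{proof}

\section{Restriction to Hecke products}

Let $\cb$ be the stack of all bundles of rank $n$ and determinant $\xi$ on $C$.
It is smooth and irreducible. The bundles whose Harder--Narasimhan quotients
have ranks $n_i$ and degrees $d_i$ form a smooth stratum of codimension
$\sum_{i<j}(n_in_j(g-1)+n_jd_i-n_id_j)$ \cite[\S7]{AB}. So the unstable locus
has codimension at least $(n-1)(g-1)+1$. This is at least $3$ unless $n=g=2$,
when it is $2$.

Consider the stack of data $(x_1,\dots,x_k;\,E\subset E')$, where the $x_i\in C$
are distinct, $E\in\cb$, and $E'$ is a bundle with
$E'/E\cong\bigoplus\CC_{x_i}$. Such data are determined by $E$ and the lines
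$\lambda_i=\ker(E_{x_i}\to E'_{x_i})$. They are equally determined by $E'$ and
a hyperplane in each $E'_{x_i}$. By the first description the stack is
irreducible and smooth over $\cb$. We use the coarse spaces of two non-empty
open substacks.

Where $E$ is stable we obtain a variety $P_k$. Here $P=P_1$ is the bundle of
lines in $\cu_\xi$, and $P_k$ is open in the $k$-fold fibre product of
$\pi:P\to M_\xi$. Where $E'$ is stable we obtain a variety $\cw_k$, smooth and
projective over the variety of all $(x_1,\dots,x_k;E')$ with $E'$ stable. Its
fibres $W\cong(\PP^{n-1})^k$ will be called {\it Hecke products of length $k$}.
The varieties $P_k$ and $\cw_k$ have a dense open subset in common. The
symmetric group acts on both. Fixing general values of some coordinates in a
general Hecke product gives a general Hecke product of smaller length.

Let $h_i$ be the hyperplane classes on $W$ and put $h=\sum h_i$. The subsheaves
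$E_w\subset E'$, $w\in W$, form the family
$$\ce=\ker\Bigl(E'\lr\bigoplus\CC_{x_i}\boxtimes\co(h_i)\Bigr)$$
on $C\times W$. It defines a rational map $\phi:W\dashrightarrow M_\xi$, regular
where $E_w$ is stable. We need three properties.

\medskip\noindent
(H1) Given a closed subset of $\cb$ of codimension $c$, its inverse image in a
general $W$ has codimension at least $c$. This follows from smoothness over
$\cb$. In particular $\phi$ is regular on a big open set.

\medskip\noindent
(H2) If $z$ is not one of the $x_i$, then $\phi^*\cu_z$ is a twist of the
trivial bundle with fibre $E'_z$. Also $\kappa(\ce)=\omega h$, so
$Q(\cu_\xi)=1$ gives $\phi^*\theta=nh$.

\medskip\noindent
(H3) The tangent spaces to the Hecke products of length $1$ form the bundle
$\ct=\sHom(\cu_\xi/\lambda,\lambda)\otimes T_C$ on $P$, and $d\phi$ is the map
$\rho:\ct\to\pi^*T_{M_\xi}$ given at $(E,x,\lambda)$ by the coboundary
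$$\Hom(E_x/\lambda,\lambda)\otimes T_xC\ \subset\ (\ad E)(x)|_x\lr H^1(\ad E).$$
Indeed, if $u$ is a parameter at $x$, the subsheaves of $E'$ near $E$ are
locally $(1+A/u)E$ with $A\in\Hom(E_x/\lambda,\lambda)$. The direct image of
$\ct^*$ on $X$ is $\ad\cu_\xi\otimes K_C$, and its direct image on $M_\xi$ is
$\Omega_{M_\xi}$. By Serre duality the transpose of $\rho$ is given by
evaluating sections of $\ad E\otimes K_C$ at $x$. So the direct image of $\rho$
is the identity section of $\Omega_{M_\xi}\otimes T_{M_\xi}$.

\medskip
The following lemma refines the argument of \cite{BGH}. For related uses of the
tangent directions of Hecke curves see \cite{WW}. We make no claim to
originality for it.

\begin{lemma}\label{assoc}
For $z\in C$ and an irreducible representation $V$ of $GL_n$, the associated
bundle $\cu_z(V)$ on $M_\xi$ is stable.
\end{lemma}

\begin{proof}
Let $R\to M_\xi$ be the bundle of projective frames of $\cu_z$. Its tangent
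space at a point over $E$ is $H^1((\ad E)(-z))$. Let $S\subset\cu_z(V)$ be a
non-zero saturated subsheaf whose slope is at least that of $\cu_z(V)$. It
defines a $PGL_n$-equivariant rational map $\gamma$ from $R$ to a Grassmannian
of $V$.

Take a general $(E,x,\lambda)\in P$, and a general line through it in its Hecke
product. A frame of $E_z=E'_z$ lifts this line to $R$. By (H1) and (H2), $S$
restricts on the line to a subbundle of some $V\otimes\co(a)$ of slope at least
$a$. Such a subbundle is constant. So $d\gamma$ kills the image of the
coboundary $\ct_{(E,x,\lambda)}\to H^1((\ad E)(-z))$.

For fixed $E$ and general $(x,\lambda)$, these images span. Indeed, nilpotents
of rank one span $\mathfrak{sl}_n$, so a section of $\ad E\otimes K_C(z)$
annihilating all the images vanishes at a general $x$. Hence $\gamma$ is
constant. Its value is an invariant subspace of $V$, so $S=\cu_z(V)$.
\end{proof}

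A reflexive sheaf $G$ on $M_\xi$ is locally free on an open set $M^0$ whose
complement has codimension at least $3$. For general $W$, let $W^0$ be the big
open set of $w$ with $E_w\in M^0$, and let $G_W$ be the reflexive extension to
$W$ of $\phi^*G|_{W^0}$.

\begin{proposition}\label{restr}
Let $G$ be a semistable reflexive sheaf on $M_\xi$. If $k$ is large, then $G_W$
is $h$-semistable for a general Hecke product $W$ of length $k$.
\end{proposition}

\begin{proof}
For a sheaf $S$ on $W$ with $c_1(S)=\sum a_ih_i$, put
$\mu(S)=\sum a_i/(k\rk S)$. This is proportional to the $h$-slope, and
$\mu(G_W)=n\ell(G)/r$, where $r=\rk G$. By the relative Harder--Narasimhan
filtration, the maximal destabilising subsheaves of the general $G_W$ are the
restrictions of one sheaf $S_k$ on $\cw_k$. Let $\mu_k\ge n\ell(G)/r$ be their
slope. We may regard $S_k$ as a rational map over $M_\xi$ from $P_k$ to a
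Grassmann bundle of $G$. By uniqueness it is invariant under the symmetric
group. Its coefficients $a_i$ are therefore all equal, and
$\mu_k\in\frac1{r!}\ZZ$.

Restrict $S_{k+1}$ to a general Hecke product of length $k$, obtained by fixing
the last coordinate. As the $a_i$ are equal, the restriction has slope
$\mu_{k+1}$. Hence $\mu_{k+1}\le\mu_k$, and in case of equality the restriction
is contained in $S_k$. So $\mu_k$ is eventually constant, and after that the
rank of $S_k$ is non-increasing, and hence eventually constant too.
Consequently, for all large $k$, the rational map $S_{k+1}$ is the composite of
$S_k$ with the projection $P_{k+1}\to P_k$.

For such $k$, and a fixed general $E$, the value of $S_{2k}$ depends only on the
first $k$ pairs $(x_i,\lambda_i)$. By symmetry it also depends only on the last
$k$ pairs. It is therefore independent of all of them. So $S_k$ is generically
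the pull-back of a saturated subsheaf $S\subset G$. Since $S$ is a subbundle on
a big open set, (H1) shows that $S_k=\phi^*S$ on a big open subset of the
general $W$. Thus $\mu_k=n\ell(S)/\rk S\le n\ell(G)/r$, as required.
\end{proof}

\begin{proposition}\label{triv}
Let $F$ be a semistable sheaf on $M_\xi$ with the rank, $c_1$ and $c_2$ of
$\cu_z$, and put $G=F^{**}$. For a general Hecke product $W$ of any length,
$G_W$ is a twist of a trivial bundle.
\end{proposition}

\begin{proof}
It is enough to treat large lengths $k$. By Proposition \ref{restr} and (N), we
have only to show that
\begin{equation}\label{neg}
\kappa(G_W)\,h^{\dim W-2}\le0 .
\end{equation}
We have $\kappa(G)=\kappa(\cu_z)-[Z]$ with $Z\ge0$, and we take $z$ different
from the $x_i$.

Suppose first that $(n,g)\ne(2,2)$. By (H1), $W\setminus W^0$ has codimension at
least $3$, so $H^4(W)=H^4(W^0)$. On $W^0$ the class $\kappa(\cu_z)$ pulls back
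to zero by (H2), and $Z$ pulls back to an effective cycle by (H1). This proves
\eqref{neg}.

Now let $n=g=2$. On $(\PP^1)^k$ the class $h^{k-2}$ is a positive combination of
coordinate surfaces. So it suffices to prove $\kappa(G_W)\le0$ for a general
$W$ of length $2$. The only unstable stratum of codimension $2$ in $\cb$
consists of the extensions $0\to A\to E\to B\to0$ of line bundles with
$\deg A=\deg B+1$. Its normal space at $E$ is $H^1(A^{-1}B)\cong\CC^2$. By (H1)
and generic smoothness, $W\setminus W^0$ consists of points $w_1,\dots,w_b$ at
which $W$ meets this stratum transversally. Write $A_j,B_j$ for the line
bundles at $w_j$.

Let $\epsilon:\widetilde W\to W$ be the blow-up of these points, with
exceptional curves $\Lambda_j=\PP H^1(A_j^{-1}B_j)$, and put
$$\widetilde\ce=\ker\Bigl(\epsilon^*\ce\lr\bigoplus B_j\boxtimes\co_{\Lambda_j}\Bigr).$$
Along a curve with parameter $u$ crossing $\Lambda_j$ transversally at $[v]$,
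this operation changes transition matrices
$\left(\begin{smallmatrix}\alpha&\beta\\u\gamma&\delta\end{smallmatrix}\right)$ to
$\left(\begin{smallmatrix}\alpha&u\beta\\\gamma&\delta\end{smallmatrix}\right)$,
where $\gamma|_{u=0}$ represents $v$. So the member of $\widetilde\ce$ at $[v]$
is the non-split extension of $A_j$ by $B_j$ with class $v$, which is stable. We
obtain a morphism $\tilde\phi:\widetilde W\to M_\xi$. The bundle
$\tilde\phi^*\cu_z$ is a twist of the kernel of a surjection
$\co^2\to\bigoplus\co_{\Lambda_j}$. It therefore has $\kappa=b/4$, and odd degree
on each $\Lambda_j$.

The image of $\tilde\phi$ avoids the finite set $M_\xi\setminus M^0$. Indeed,
for a fixed $E$, the Quot scheme of sequences $0\to B\to E\to A\to0$ with
$\deg A=\deg B+1$ has tangent spaces $H^0(B^{-1}A)$ of dimension at most $1$.
So these $B$ are not dense in the Picard surface, and by (H1) none of them is a
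$B_j$ when $W$ is general.

Thus $\widetilde G=\tilde\phi^*G$ is a bundle of odd degree on each $\Lambda_j$.
As $M_\xi$ is a threefold with $b_2=1$, the class $[Z]$ is a non-negative
multiple of $\theta^2$. Hence $\kappa(\widetilde G)\le b/4$. The inclusion of
sheaves of algebras $\epsilon_*\End\widetilde G\subset\End G_W$ is strict at each
$w_j$. For otherwise the matrix units of the locally free sheaf $G_W$ would
split $\widetilde G|_{\Lambda_j}$ into two isomorphic line bundles. By the Leray
spectral sequence and Riemann--Roch,
$$4-4\kappa(\widetilde G)=\chi(\End\widetilde G)\le\chi(\End G_W)-b
=4-4\kappa(G_W)-b .$$
So $\kappa(G_W)\le\kappa(\widetilde G)-b/4\le0$.
\end{proof}

\section{Characterisation of $\cu_z$}

\begin{theorem}\label{point}
Let $F$ be a semistable sheaf on $M_\xi$ with the rank, $c_1$ and $c_2$ of the
bundles $\cu_z$. Then $F^{**}\cong\cu_z$ for a unique $z\in C$.
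\end{theorem}

\begin{proof}
Uniqueness is the main theorem of \cite{LN}. Put $G=F^{**}$. It is stable, since
$\gcd(\ell,n)=1$. Let
$$0\lr\ad G\lr\ca\lr T_{M^0}\lr0$$
be the Atiyah sequence \cite{A} of the projective bundle $\PP(G)$ on $M^0$.

\medskip
{\it Step 1: a partial connection.} By Proposition \ref{triv}, the pull-back of
$\End G$ is trivial on the general fibre of $\cw_1$. Over a dense open subset
of the base it is therefore the pull-back of its direct image, as a sheaf of
algebras. So $\PP(G)$ acquires a connection along these fibres. On a general
$W^0$ this is the only connection on $\phi^*\PP(G)$, because
$H^0(W^0,\Omega_W)=0$. By (H3) we may regard it as a rational section $\nabla$ of
$\ct^*\otimes\pi^*\ca$ over $\pi^{-1}(M^0)\subset P$ which lifts $\rho$.

\medskip
{\it Step 2: the poles of $\nabla$ lie in fibres of $P\to C$.} Let $D\subset P$
be a prime divisor along which $\nabla$ has a pole. Take a general Hecke product
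$W$ of length $2$, and define $\tau:W^0\to P$ by $\tau(w)=(E_w,x_1,\lambda_1)$.
Then $\tau^*\ct$ is the tangent bundle along the first factor of $W$. By
Proposition \ref{triv}, $\phi^*\PP(G)$ is trivial on $W^0$. By the uniqueness in
Step 1, $\tau^*\nabla$ is the trivial connection restricted to the first factor.
It thus has no poles. On the other hand $P_2\to P$ is smooth and $W$ is general,
so $\tau^*\nabla$ has a pole along every component of $\tau^{-1}(D)$. Hence
$\tau^{-1}(D)$ is empty.

The classes $\omega$, $\theta$ and $c_1(\ct)$ form a basis of $H^2(P,\QQ)$. A
general line in either factor of $W$ lies in $W^0$. On a line in the first factor
these classes have degrees $(0,n,n)$, and on a line in the second they have
degrees $(0,n,0)$. Since $D$ has degree $0$ on both lines, its class is a
multiple of $\omega$. So $D$ is a fibre of $P\to C$.

\medskip
{\it Step 3: there is a pole.} By Step 2 and (H3), $\nabla$ is a section of
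$$\ad\cu_\xi\otimes K_C(\mathfrak d)\otimes\ca\quad\hbox{on }C\times M^0$$
for some divisor $\mathfrak d\ge0$ on $C$, which we choose minimal. Suppose
$\mathfrak d=0$. By (H3) the direct image of $\nabla$ is a section of
$\Omega_{M^0}\otimes\ca$ which splits the Atiyah sequence. So $\ad G$ has a
holomorphic connection on $M^0$. A general complete intersection surface in
$M_\xi$ lies in $M^0$, and on it the Chern classes of $\ad G$ vanish \cite{A}.
Thus $\kappa(G)\theta^{N-2}=0$, and (N) contradicts the stability of $G$.

Choose $z$ in the support of $\mathfrak d$. The leading coefficient of $\nabla$
along $\{z\}\times M^0$ is a non-zero section of $\ad\cu_z\otimes\ca$. Its image
in $\ad\cu_z\otimes T_{M^0}$ is zero, since $\rho$ has no pole. We have therefore
a non-zero homomorphism
$$\alpha:\ad\cu_z\lr\ad G\quad\hbox{on }M^0 .$$

\medskip
{\it Step 4: identification of $G$.} Both sheaves have degree $0$ and the same
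rank. The first is stable by Lemma \ref{assoc}, and the second is semistable.
So $\alpha$ is injective and $\det\alpha$ is a non-zero constant. Hence $\alpha$
is an isomorphism.

Transport the bracket of $\ad G$ by $\alpha$. The result extends to a section of
$\cu_z(V)$ on $M_\xi$, where $V=\Hom(\bigwedge^2\mathfrak{sl}_n,\mathfrak{sl}_n)$.
By Lemma \ref{assoc}, a non-trivial irreducible summand of $V$ gives a stable
bundle of degree $0$ and rank greater than $1$, which has no sections. The
invariants in $V$ are the multiples of the usual bracket. So, after scaling,
$\alpha$ is an isomorphism of bundles of Lie algebras.

Every automorphism of $\mathfrak{sl}_n$ is inner or, for $n>2$, is the composite
of an inner one with $A\mapsto-{}^tA$. As $M^0$ is connected, $G$ is a twist of
$\cu_z$, or else $n>2$ and $G$ is a twist of $\cu_z^*$. The second case would give
$\ell\equiv-\ell\pmod n$, which is impossible. In the first case, comparison of
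$c_1$ gives $G\cong\cu_z$.
\end{proof}

\begin{remark}
If $F$ also has the Hilbert polynomial of $\cu_z$, then $F=F^{**}$. So the
component $C$ of $M(\cu_z)$ found in \cite{NR1,LN} is the whole of $M(\cu_z)$.
For $n=g=2$ the variety $M_\xi$ is an intersection of two quadrics, on which
bundles of rank $2$ have been studied by other means (see for example
\cite{FHI}); this case of Theorem \ref{point} is presumably known.
\end{remark}

\section{The moduli space of $\cu_\xi$}

To pass from a general fibre to the whole product we need one more lemma.

\begin{lemma}\label{rigid}
Let $Y$ be a smooth projective variety with an ample class $A$, and put
$\Sigma=A^{\dim Y-1}\theta^{N-1}$ on $Y\times M_\xi$. Let $\cv$ be a bundle on
$Y\times M_\xi$ such that $\cv_y$ is stable for all $y\in Y$. Let $\cg$ be a
torsion-free sheaf with $(\cg_y)^{**}\cong\cv_y$ for general $y$ and
$\kappa(\cg)\Sigma\le\kappa(\cv)\Sigma$. Then $\cg^{**}\cong\cv\otimes L$ for some
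$L\in\Pic Y$.
\end{lemma}

\begin{proof}
We may replace $\cg$ by $\cg^{**}$. The direct image $L$ of $\sHom(\cv,\cg)$ on
$Y$ is then reflexive of rank $1$, so it is a line bundle. Replacing $\cv$ by
$\cv\otimes L$, we get an injection $\iota:\cv\to\cg$ which generates the direct
image and is an isomorphism over a dense open subset of $Y$. For no prime divisor
$D\subset Y$ does $\iota$ vanish at the generic point of $D\times M_\xi$, since it
would then be divisible by a local equation of $D$. As both sheaves are
reflexive, it suffices to show that $\det\iota$ has no divisor of zeros.

Restricting to a general complete intersection curve for a multiple of $A$, we
may assume that $Y$ is a curve, with point class $\omega$, and that $\iota$ is
non-zero at the generic point of every fibre. The cokernel $T$ of $\iota$ is
supported on finitely many fibres. If $u$ is a parameter at $y$, then
$$\ker(u:T\to T)\cong\ker(\cv_y\to\cg_y),$$
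which is a subsheaf of $\cv_y$ of smaller rank. Multiplication by $u^i$ embeds
$\ker u^{i+1}/\ker u^i$ in this kernel. So $T$ is an iterated extension of
non-zero subsheaves $T_j$ of fibres of $\cv$, each of rank $r_j<\rk\cv$. We have
$\ch(T)=\omega\sum(r_j+\ell(T_j)\theta+\cdots)$, and therefore
$$\kappa(\cg)-\kappa(\cv)=\sum_j r_j\Bigl(\frac{\ell(\cv_y)}{\rk\cv}
-\frac{\ell(T_j)}{r_j}\Bigr)\,\omega\theta .$$
By stability each coefficient is positive. The hypothesis now forces $T=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\cf$ be a sheaf on $C\times M_\xi$ with the rank, $c_1$ and $c_2$ of
$\cu_\xi$, semistable for some polarisation. Then $\cf^{**}\cong\cu_\xi\otimes L$
for some $L\in J$. For every polarisation, $L\mapsto\cu_\xi\otimes L$ is an
isomorphism $J\to M(\cu_\xi)$.
\end{theorem}

\begin{proof}
We have $Q(\cf)=1$, and $\psi(\cf)\ne0$ by \eqref{psi}. By Proposition
\ref{nowall} and Theorem \ref{point}, for general $y\in C$ there is a unique
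point $\sigma(y)$ with
$$(\cf^{**})_y=(\cf_y)^{**}\cong\cu_{\sigma(y)} .$$
The set of $(y,z)$ with $\Hom(\cu_z,(\cf^{**})_y)\ne0$ is closed in $C\times C$,
and over general $y$ it is the graph of $\sigma$. So $\sigma$ extends to a
morphism $C\to C$.

By base change, $\cf^{**}\cong(\sigma\times1)^*\cu_\xi$ on $C^0\times M_\xi$ for
some dense open $C^0\subset C$. For general $y$ the sheaves $\cf_y$ and
$(\cf_y)^{**}$ have the same $c_2$. So, after shrinking $C^0$, the support of
$\cf^{**}/\cf$ has codimension at least $3$ in $C^0\times M_\xi$. Since
$H^1(C)\to H^1(C^0)$ is injective, it follows that
$$\psi(\cu_\xi)=\psi(\cf)=(\sigma^*\otimes1)\,\psi(\cu_\xi).$$
By \eqref{psi}, $\sigma$ acts trivially on $H^1(C,\QQ)$. As $g\ge2$, it is the
identity. Lemma \ref{rigid} now gives $\cf^{**}\cong\cu_\xi\otimes L$, and
comparison of $c_1$ gives $\deg L=0$.

A sheaf representing a point of $M(\cu_\xi)$ is slope semistable, so the above
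applies to it. It then has the same Hilbert polynomial as its double dual, and
so equals it. Thus $J\to M(\cu_\xi)$ is surjective. By \cite[Theorem 3.1]{BBN}
this map is an isomorphism onto a connected component.
\end{proof}

\begin{remark}
The component $\psi$ is essential. If the condition $\psi(\cf)=\psi(\cu_\xi)$ is
weakened to $\psi(\cf)\ne0$, the other K\"unneth components being unchanged, the
same proof gives $\cf^{**}\cong(\sigma\times1)^*\cu_\xi\otimes L$ for an
automorphism $\sigma$ of $C$, and every $\sigma$ occurs. If $\psi=0$, even
Proposition \ref{nowall} fails: for $x\in C$, the bundle
$\co_C(x)\oplus\co(\theta)$ has $Q=1$ and is $t$-semistable only for $t=1$.
\end{remark}

\section{The moduli space of $\cu$}

Consider the finite \'etale map
$$q:X\times J\lr C\times M,\qquad (x,E,L)\longmapsto(x,E\otimes L).$$
By the universal property, $q^*\cu\cong\cu_\xi\otimes\mathcal N$ for a line bundle
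$\mathcal N$. A polarisation of $X\times J$ may have a component in
$H^1(C)\otimes H^1(J)$, and our first lemma deals with this.

\begin{lemma}\label{shear}
Let $H$ be an ample class on $X\times J$ and $A$ its restriction to $J$. There
are an integer $k>0$ and a morphism $u:C\to J$ with the following property. Put
$f(x,j)=kj+u(x)$ and $B=k^{-2}f^*A$. Then $B$ is nef, $B^{g+1}=0$,
$\omega B=\omega A$, and $H^{N+g}$ is a positive multiple of
\begin{equation}\label{curve}
\Gamma B^{g-1}(B+c\,\omega),\qquad \Gamma=\theta^{N-1}(\theta+t\omega),
\end{equation}
for some rational numbers $c,t>0$.
\end{lemma}

\begin{proof}
Write $H=a'\omega+b\theta+\beta+A$, where $b>0$ and $\beta\in H^1(C)\otimes H^1(J)$
corresponds to a homomorphism $J\to\hat J$. Modulo $\omega$ we have
$f^*A=k\beta_u+k^2A$. Here $\beta_u$ corresponds to the composite of
$u_*:J\to J$ with the isogeny $J\to\hat J$ defined by $A$. So we can choose $k$
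and $u$ with $\beta_u=k\beta$. Then $H=a\omega+b\theta+B$ for some $a$. The first
three assertions are clear, and $a>0$ because
$0<(a\omega+B)^{g+1}=(g+1)a\,\omega A^g$ on $C\times J$. Thus $H^{N+g}$ is a
positive combination of $\theta^NB^g$, $\omega\theta^{N-1}B^g$ and
$\omega\theta^NB^{g-1}$, which gives \eqref{curve}.
\end{proof}

\begin{theorem}\label{stable}
The bundle $\cu$ is stable for every polarisation of $C\times M$. So is $\cu(V)$,
for every irreducible representation $V$ of $GL_n$.
\end{theorem}

\begin{proof}
It suffices to show that $\cu_\xi(V)$ is stable on $X\times J$ for every ample
$H$. Let $S$ be a non-zero saturated subsheaf of smaller rank, and put
$\eta=\nu(S)-\nu(\cu_\xi(V))$. We treat the three terms of \eqref{curve} in turn.

The class $\theta^NB^g$ is proportional to that of a general curve
$f^{-1}(j)\times\{m\}$. Each component of this curve is an \'etale cover of $C$,
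on which $\cu_\xi(V)$ is the pull-back of a semistable bundle. So
$\eta\,\theta^NB^g\le0$. The class $\omega\theta^NA^{g-1}$ computes slopes on a
general slice $J$, where $\cu_\xi(V)$ is trivial. So
$\eta\,\omega\theta^NA^{g-1}\le0$. The class $\omega\theta^{N-1}A^g$ computes
slopes on a general slice $M_\xi$. So $\eta\,\omega\theta^{N-1}A^g<0$ by Lemma
\ref{assoc}. Adding, we get $\eta H^{N+g}<0$.
\end{proof}

For the converse we must show that semistability survives restriction to a
general slice $X\times\{j\}$.

\begin{lemma}\label{hodge}
On a smooth projective variety $Y$, let $\Sigma$ be a product of $\dim Y-2$ nef
classes, and let $D,D'$ be nef classes with
$D^2\Sigma=D'^2\Sigma=0<DD'\Sigma$. Let $G$ be a torsion-free sheaf with
$\kappa(G)\Sigma=0$, and let $(G^k)$ be its Harder--Narasimhan filtration for
$D\Sigma$. If $(\nu(G^k)-\nu(G))D'\Sigma\le0$ for all $k\ge1$, then
$\eta_1D'\Sigma=\eta_1^2\Sigma=0$.
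\end{lemma}

\begin{proof}
Scale so that $DD'\Sigma=1$. Put $x_i=\eta_iD\Sigma$, $y_i=\eta_iD'\Sigma$ and
$\zeta_i=\eta_i-y_iD-x_iD'$. Then $\eta_i^2\Sigma=\zeta_i^2\Sigma+2x_iy_i$. Since
$\zeta_i(D+D')\Sigma=0$ and $(D+D')^2\Sigma>0$, the Hodge index theorem gives
$\zeta_i^2\Sigma\le0$. By \eqref{filt} and \eqref{abel},
$$0=\sum\kappa(G_i)\Sigma+\frac12\sum r_i(-\zeta_i^2\Sigma)
+\sum_{k<s}(x_k-x_{k+1})(-Y_k).$$
By (B) and the hypothesis, all terms are non-negative. So they vanish, and
$y_1=\zeta_1^2\Sigma=0$.
\end{proof}

\begin{proposition}\label{slice}
Let $\cg$ be an $H$-semistable sheaf on $X\times J$ whose classes $c_1$ and $c_2$
are pulled back from $X$. Then $\cg|_{X\times\{j\}}$ is $t$-semistable for general
$j\in J$, with $t$ as in \eqref{curve}.
\end{proposition}

\begin{proof}
Note that $\kappa(\cg)\Gamma=0$, since $\dim X=N+1$.

First take $\Sigma=\Gamma B^{g-1}$, $D=\omega$ and $D'=B$. If the
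Harder--Narasimhan filtration for $D\Sigma$ were non-trivial, then
$H$-semistability and \eqref{curve} would give
$(\nu(\cg^k)-\nu(\cg))D'\Sigma<0$ for $1\le k<s$. This contradicts Lemma
\ref{hodge}. So $\cg$ is semistable for $\omega\theta^NA^{g-1}$. In particular its
restriction to a general slice $J$ is $A$-semistable.

Now take $\Sigma=\Gamma A^{g-1}$, $D=A$ and $D'=\omega$. We must show that $\cg$
is semistable for $D\Sigma=\Gamma A^g$. Suppose not, so that
$\eta_1\Gamma A^g>0$. By the previous paragraph Lemma \ref{hodge} applies. Write
$\eta_1=\alpha+\beta+\gamma$, with $\alpha\in H^2(X)$,
$\beta\in H^1(C)\otimes H^1(J)$ and $\gamma\in H^2(J)$.

The equation $\eta_1\omega\Sigma=0$ says that $\gamma A^{g-1}=0$. On a general
slice $J$, therefore, $\cg$ is a semistable sheaf with $\kappa=0$, and $\cg^1$ and
$\cg/\cg^1$ are semistable of the same slope. By \eqref{filt} and (B) we get
$\gamma^2A^{g-2}\ge0$, so $\gamma=0$ by the Hodge index theorem. The equation
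$\eta_1^2\Sigma=0$ then says that $\beta^2(\omega+A)^{g-1}=0$ on $C\times J$. As
$\beta(\omega+A)^g=0$, the Hodge index theorem gives $\beta=0$.

Thus $\eta_1\Gamma=\alpha\Gamma$ is a multiple of $\omega\theta^N$, and so
$$\eta_1\Gamma B^{g-1}(B+c\,\omega)=\eta_1\Gamma A^g>0 .$$
This contradicts $H$-semistability.
\end{proof}

Let $\delta=1\times\det:C\times M\to C\times\Pic^dC$. Note that
$\Pic^0(C\times\Pic^dC)\cong J\times J$.

\begin{theorem}\label{main2}
Let $\cf$ be a sheaf on $C\times M$ with the rank, $c_1$ and $c_2$ of $\cu$,
semistable for some polarisation. Then $\cf^{**}\cong\cu\otimes\delta^*L$ for some
$L\in\Pic^0(C\times\Pic^dC)$. For every polarisation,
$L\mapsto\cu\otimes\delta^*L$ is an isomorphism $J\times J\to M(\cu)$.
\end{theorem}

\begin{proof}
The sheaf $\cg=q^*\cf\otimes\mathcal N^{-1}$ is semistable and has the rank, $c_1$
and $c_2$ of $\cu_\xi$. By Proposition \ref{slice} and Theorem \ref{main}, the
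restriction of $\cg^{**}$ to $\{x\}\times M_\xi\times\{j\}$ is $\cu_x$ for general
$(x,j)$. Lemma \ref{rigid}, with $Y=C\times J$, shows that $q^*\cf^{**}$ is a twist
of $q^*\cu$ by a line bundle from $C\times J$.

The map $q$ is the base change under $\delta$ of an \'etale cover
$C\times J\to C\times\Pic^dC$. By flat base change,
$L=\delta_*\sHom(\cu,\cf^{**})$ is a line bundle and
$\cu\otimes\delta^*L\to\cf^{**}$ is an isomorphism. Comparison of $c_1$ gives
$c_1(L)=0$. The cohomology of $C\times\Pic^dC$ is torsion-free, so $L\in\Pic^0$.

By Theorem \ref{stable} we have a morphism $J\times J\to M(\cu)$. It is surjective,
as in Theorem \ref{main}, and injective by the formula for $L$. At each point the
tangent space of $M(\cu)$ is $H^1(C\times M,\End\cu)$, which $q^*$ embeds in
$$H^1(X\times J,\End\cu_\xi)=H^1(X,\End\cu_\xi)\oplus H^1(J,\co_J).$$
Since $h^1(X,\End\cu_\xi)=g$ \cite[Proposition 2.1]{BBN}, this space has dimension
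$2g$. So $M(\cu)$ is smooth of dimension $2g$, and our bijective morphism is an
isomorphism.
\end{proof}

\end{document}
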